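\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}

\title{Even perfect freeness is insufficient for Manin-Peyre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sawin showed that discarding the rational points of small freeness does not remove the accumulating thin set of $\Hilb^2(\PP^n)$. We show that no stricter demand on the tangent lattice repairs Peyre's proposal, as long as it allows some nonempty open set of lattice shapes. In particular, it is not enough to keep only the points of freeness exactly $1$. Equidistribution already fails on a Fano fourfold. In higher dimension the points of freeness $1$ exceed the predicted count by arbitrarily large powers of $\log B$, even when all the heights are prescribed.
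\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth Fano variety over $\Q$, and write $d$ for its dimension and $r$ for its Picard rank. According to Manin and Peyre \cite{FMT,Pey95,Pey03}, once a thin set is discarded, the rational points of anticanonical height at most $B$ should number about $B(\log B)^{r-1}$ and be distributed according to the Tamagawa measure. Peyre \cite{Pey17} asked whether the points to be discarded can be recognized from their tangent spaces. We recall the definitions.

An \emph{adelic metric} on $X$ consists of a Riemannian metric on $X(\R)$ and, for each prime $p$, a locally constant family of $\Z_p$-lattices in the tangent spaces of $X(\Q_p)$, coming from one integral model for almost all $p$. It makes $T_xX$ a Euclidean lattice for each $x\in X(\Q)$, and $H(x)=1/\covol(T_xX)$ is an anticanonical height. Let $\mu_{\min}(x)$ be the least value of $-\log\covol(\Lambda)/\operatorname{rank}\Lambda$ over the nonzero torsion-free quotients $\Lambda$ of $T_xX$. When $H(x)>1$, the \emph{freeness} of $x$ is
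\[ l(x)=\frac{d\max(\mu_{\min}(x),0)}{\log H(x)}\in[0,1]. \]
It equals $1$ exactly when the lattice $T_xX$ is semistable.

Peyre's tentative proposal, in the form studied in \cite{Saw}, is the following. Here $\epsilon(t)$ tends to $0$ very slowly.

\begin{conjecture}[Freeness variant of Manin's conjecture]\label{conj}
As $B\to\infty$, the measures
\[ \frac1{B(\log B)^{r-1}}\sum_{\substack{x\in X(\Q),\ H(x)\le B\\ l(x)>\epsilon(H(x))}}\delta_x \]
on $X(\mathbb A_\Q)$ converge weakly to an explicit multiple of the Tamagawa measure of the Brauer-Manin set.
\end{conjecture}

A thin set lies in a closed subset of $X(\mathbb A_\Q)$ of Tamagawa measure zero (compare \cite[Theorem 1.2]{BL}), so the conjecture allows it only $o(B(\log B)^{r-1})$ free points. Sawin \cite[Theorem 1.2]{Saw} disproved the conjecture for $\Hilb^2(\PP^n)$, which has Picard rank $2$ and is Fano once its dimension $2n$ is at least $6$. For each $\epsilon<n/(n+1)$ he found $\gg B\log B$ points of freeness greater than $\epsilon$ in the thin set of pairs of rational points. The role of this thin set for $n=2$ was known from the work of Le Rudulier \cite{LeR}.

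One might hope to respond by raising the threshold, or by using a finer invariant of the tangent lattice. The finest invariant that ignores scale is the \emph{shape} $[T_xX]$, the class of $T_xX$ in the space
\[ \mathcal S_d=\R_{>0}O_d(\R)\backslash GL_d(\R)/GL_d(\Z) \]
of lattices up to similarity. Its distribution on Grassmannians was studied by Browning, Horesh and Wilsch \cite{BHW}. Our first theorem shows that neither response succeeds, already in dimension four.

\begin{theorem}\label{four}
There are a smooth Fano fourfold $X$ over $\Q$ of Picard rank $2$ and a thin set $S\subset X(\Q)$ such that, for every adelic metric and every nonempty open set $\Omega\subset\mathcal S_4$,
\[ \#\{x\in S : H(x)\le B,\ [T_xX]\in\Omega\}\gg B\log B \]
for all large $B$. In particular, $S$ has $\gg B\log B$ points of height at most $B$ with $l(x)=1$.
\end{theorem}

Like Sawin's, this thin set comes from a generically finite cover of degree at least $2$ whose ramification divisor has Iitaka dimension zero. Smooth Fano varieties of dimension at most three have no such covers, by \cite[Theorem 6.2]{LT17} and \cite[\S5]{BLRT}. So four is the least dimension in which an example of this kind can exist.

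Peyre has a second proposal, to use ``all the heights'' \cite[Question 4.8]{Pey21}. A choice of heights for a basis of $\Pic X$ gives a logarithmic multiheight $\mathbf h:X(\Q)\to(\Pic X)^\vee_\R$. One counts the points with $\mathbf h(x)\in u+\mathcal D$, where $\mathcal D$ is a fixed compact polyhedron and $u$ goes to infinity along a ray interior to the dual of the effective cone. The predicted order of growth is $e^{\langle -K_X,u\rangle}$. Sawin noted that this excludes his points, and suggested that the two proposals together might replace the thin set. Our second theorem shows that they do not even give the right order of growth, whichever open set of shapes is allowed.

\begin{theorem}\label{logs}
For every $k\ge1$ there are a smooth Fano variety $X$ over $\Q$ of dimension $d=18k+1$ and Picard rank $r=4k+1$, a thin set $S\subset X(\Q)$, and a nonempty open cone $\mathcal C\subset(\Pic X)^\vee_\R$ contained in the dual of the effective cone, with the following properties. Fix any adelic metric, any multiheight, and any nonempty open set $\Omega\subset\mathcal S_d$.
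\begin{enumerate}
\item There is a compact box $\mathcal D$ such that, for all $u\in\mathcal C$ of large norm,
\[ \#\{x\in S:\mathbf h(x)\in u+\mathcal D,\ [T_xX]\in\Omega\}\gg |u|^{2k}e^{\langle -K_X,u\rangle}. \]
\item For all large $B$,
\[ \#\{x\in S: H(x)\le B,\ [T_xX]\in\Omega\}\gg B(\log B)^{r-1+2k}. \]
\end{enumerate}
Both bounds persist when a proper closed subset of $X$ is removed. Both hold with $l(x)=1$ in place of $[T_xX]\in\Omega$.
\end{theorem}

On Sawin's own varieties, the easier parts of our argument extend his range of $\epsilon$ up to $1$.

\begin{theorem}\label{hilb}
Let $n\ge2$ and $\epsilon<1$. Then $\Hilb^2(\PP^n)$ has $\gg B\log B$ points of height at most $B$ and freeness greater than $\epsilon$ that are pairs of rational points of $\PP^n$.
\end{theorem}

We take from \cite{Saw} the idea of working with integral points of the locus where a cover is \'etale, since there the cover changes tangent lattices by a bounded amount. For pairs of points the tangent lattice is then nearly a direct sum. It can be semistable only if the two points have comparable heights, which leaves $O(B)$ pairs. We use instead covers that are $\PP^1$-bundles, where the tangent lattice is an extension. Along a fiber, the extension class is given by a tuple of real quadratic forms modulo $1$. These equidistribute unless the fiber has an unusually small first-order deformation, and a theorem of Kleinbock and Weiss then shows that every open set of shapes occurs with positive frequency. The rest of the work is to show that small deformations are rare.

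\begin{remark}
We prove lower bounds only. We do not know whether Conjecture \ref{conj} can fail in Picard rank one, and we do not prove it in dimension at most three. Since our sets $S$ are thin, our results are consistent with the thin set form of Manin's conjecture. For a recent counterexample to Manin's conjecture among almost Fano varieties, see \cite{LT26}.
\end{remark}

\section{Proofs}

Constants in $\ll$, $\gg$ and $\asymp$ may depend on all the fixed data, including metrics, boxes, $\Omega$, and small parameters such as $\gamma,\delta,\eta$. A constant implied by $O(\cdot)$ \emph{in an exponent} depends only on the dimension. A basis of a lattice is \emph{reduced} if it is reduced in the sense of Minkowski, so the product of its lengths is comparable to the covolume.

The first lemma shows that the assertions about $l(x)=1$ follow from those about $\Omega$.

\begin{lemma}\label{stable}
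The semistable shapes have nonempty interior in $\mathcal S_d$.
\end{lemma}

\begin{proof}
The lattice $\{m\in\Z^{d+1}:\sum m_i=0\}$ has squared covolume $d+1$. A sublattice of rank $j$, with $0<j<d$, is spanned by the rows of a $j\times(d+1)$ matrix whose columns sum to zero. Hence each column of a nonzero maximal minor can be exchanged for another column while keeping the minor nonzero. So there are at least $j+1$ nonzero maximal minors, and the squared covolume of the sublattice is at least $j+1>(d+1)^{j/d}$. The inequalities defining semistability therefore hold with a uniform margin, and they survive a small change of the metric.
\end{proof}

If $y$ is a $\Z$-point of a smooth $\Z$-scheme, we write $T_y$ for its integral tangent module.

\begin{lemma}\label{etale}
Let $X$ be a smooth projective variety with an adelic metric, $\mathcal Y$ a smooth quasi-projective $\Z$-scheme, and $f:\mathcal Y_\Q\to X$ an \'etale map. For $y\in\mathcal Y(\Z)$, let $\Lambda_y\subset T_y\otimes\Q$ be the preimage of the lattice $T_{f(y)}X$. There are positive integers $M,M'$ with $M^2\mid M'$ such that
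\[ MT_y\subset\Lambda_y\subset M^{-1}T_y \]
for all $y$, and the image of $M\Lambda_y$ in $T_y/M^2T_y$ depends only on $y$ modulo $M'$.
\end{lemma}

\begin{proof}
Away from finitely many primes, $f$ extends to an \'etale map of models and the two lattices agree. At each remaining prime they are two locally constant families of lattices on the compact space $\mathcal Y(\Z_p)$.
\end{proof}

In particular, if $y$ stays in a compact subset of $\mathcal Y(\R)$, then for any Riemannian metrics the covolumes and successive minima of $T_y$ and $T_{f(y)}X$ agree up to bounded factors.

We now set up the main lemma. Let $\mathcal Z$ be a smooth quasi-projective $\Z$-scheme of relative dimension $n\ge1$. Fix a Riemannian metric on $\mathcal Z(\R)$ and a compact set $K\subset\mathcal Z(\R)$. Let $\mathcal E\subset\mathcal O_{\mathcal Z}^N$ be a subbundle of rank two, let $\mathcal Y\subset\mathcal Z\times\PP^{N-1}$ be the bundle of lines in $\mathcal E$, and let $f:\mathcal Y_\Q\to X$ be \'etale.

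For $z\in\mathcal Z(\Z)\cap K$, put
\[ E=\mathcal E_z\subset\Z^N,\qquad A=A(z)=\covol(T_z)^{-1/n}. \]
Regard $\xi\in T_z$ as a point with values in $\Z[\varepsilon]/(\varepsilon^2)$. A \emph{lift} of $\xi$ is a homomorphism $\psi:E\to\Z^N$ such that $y+\varepsilon\psi y\in\mathcal E_\xi$ for all $y\in E$. The lifts of $\xi$ form a coset of $\End E$. For $c\in\R$, we write $\|\psi-c\|$ for the operator norm of $y\mapsto\psi y-cy$ on $E_\R$.

\begin{defi}
The point $z$ is \emph{$(\gamma,\delta)$-good} if:
\begin{enumerate}
\item[(a)] every nonzero $\xi\in T_z$ has $|\xi|\ge A^{-1-\delta}$;
\item[(b)] the ratio of the two successive minima of $E$ is at most $A^\delta$;
\item[(c)] there are no nonzero $\xi\in T_z$, lift $\psi$ of $\xi$, and $c\in\R$ with both $|\xi|\le A^{-1+\gamma}$ and $\|\psi-c\|\le A^{-1+\gamma}$.
\end{enumerate}
\end{defi}

We need one result from homogeneous dynamics. Let $\mathcal L=SL_{n+1}(\R)/SL_{n+1}(\Z)$ be the space of lattices in $\R^{n+1}$ up to scaling, with its invariant probability measure. For $\theta,t\in\R^n$ put
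\[ U(\theta)=\begin{pmatrix}1&\theta\\0&I_n\end{pmatrix},\qquad g_t=\operatorname{diag}(e^{t_1+\dots+t_n},e^{-t_1},\dots,e^{-t_n}). \]
For a fixed $\Lambda\in\mathcal L$, a fixed $F\in C_c(\mathcal L)$ and a fixed box $I\subset\R^n$, Kleinbock and Weiss \cite[Theorem 2.2]{KW} (see also \cite[Theorem 1.2]{KM}) proved that
\begin{equation}\label{KW}
\frac1{\operatorname{vol}I}\int_I F(g_tU(\theta)\Lambda)\,d\theta\longrightarrow\int_{\mathcal L}F\qquad\text{as }\min_i t_i\to\infty.
\end{equation}

\begin{lemma}\label{fiber}
Let $0<\gamma\le1$, let $\delta>0$ be small enough in terms of $n$ and $\gamma$, and put $\kappa=n(n+1)\delta$. Fix an adelic metric on $X$ and a nonempty open set $\Omega\subset\mathcal S_{n+1}$. Suppose that $z$ is $(\gamma,\delta)$-good, that $A$ is sufficiently large, and that
\[ A^{1-2\kappa}\le Q\le A^{1-\kappa}. \]
Then the fiber of $\mathcal Y$ over $z$ has $\gg Q$ rational points $y$ with $H(f(y))\asymp QA^n$ and $[T_{f(y)}X]\in\Omega$. The constants do not depend on $z$ or $Q$.
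\end{lemma}

\begin{proof}
\emph{Step 1: the tangent lattice in coordinates.} Choose reduced bases $e_1,e_2$ of $E$ and $\xi_1,\dots,\xi_n$ of $T_z$, and lifts $\psi_i$ of the $\xi_i$. If $\psi$ lifts $\xi$, the component of $\psi$ orthogonal to $E_\R$ depends only on $\xi$. Call it $\xi^\perp$. It makes sense for all real tangent vectors, and is linear in $\xi$ and continuous in $z$. Define a real quadratic form $\phi_\psi$ on $E$ by
\[ y\wedge(\psi-\xi^\perp)y=\phi_\psi(y)\,e_1\wedge e_2, \]
and put $\phi=(\phi_{\psi_1},\dots,\phi_{\psi_n})$.

A primitive $y\in E$ defines a point of $\mathcal Y(\Z)$, with $T_y\subset T_z\oplus\operatorname{Hom}(\Z y,\Z^N/\Z y)$. Choose $y^*\in E$ with $y\wedge y^*=e_1\wedge e_2$. Then $T_y$ has the basis
\[ b_0=(0,\ y\mapsto y^*),\qquad b_i=(\xi_i,\ y\mapsto\psi_iy)=b_i^\perp+\phi_{\psi_i}(y)b_0, \]
where $b_i^\perp=(\xi_i,\ y\mapsto\xi_i^\perp y)$. Modulo $M'$, this basis depends only on $y$ modulo $M'$. By Lemma \ref{etale}, for all primitive $y\equiv e_1\pmod{M'}$ the lattice $\Lambda_y$ is given in this basis by one and the same lattice $\Lambda^0$ between $M\Z^{n+1}$ and $M^{-1}\Z^{n+1}$. There are finitely many possibilities for $\Lambda^0$.

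Define $N_1,N_2>0$ by $N_1N_2=Q$ and $N_1|e_1|=N_2|e_2|$. By (b), both are $A^{1/2+O(\delta)}$. For a small constant $\rho>0$, let
\[ \mathcal B=\{y_1e_1+y_2e_2 : N_j\le y_j\le(1+\rho)N_j\}. \]
For $y\in\mathcal B$, let $G_y$ be the Gram matrix of the real basis
\[ Qb_0,\quad b_1^\perp/|\xi_1|,\ \dots,\ b_n^\perp/|\xi_n| \]
for the metric pulled back from $X$. It is a continuous function of $z$, the $\xi_i/|\xi_i|$, the $e_j/|e_j|$ and the $y_j/N_j$. These data range over a compact set, because the bases are reduced. So $G_y$ lies in a fixed compact set of positive definite matrices, and its oscillation on $\mathcal B$ tends to $0$ with $\rho$, uniformly in $z$ and $Q$.

In this real basis, $\Lambda_y$ is
\[ \operatorname{diag}(Q^{-1},|\xi_1|,\dots,|\xi_n|)\,U(\phi(y))\Lambda^0=\lambda g_tU(\phi(y))\Lambda^0, \]
where $\lambda^{n+1}=Q^{-1}\prod|\xi_i|\asymp(QA^n)^{-1}$ and $e^{t_i}=\lambda/|\xi_i|$. In particular $H(f(y))\asymp QA^n$. By (a) we have $A^{-1-\delta}\le|\xi_i|\ll A^{-1+(n-1)\delta}$, while $A^{-1+n\delta}\ll\lambda\ll A^{-1+2n\delta}$. Hence
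\begin{equation}\label{ti}
A^\delta\ll e^{t_i}\le A^{O(\delta)}.
\end{equation}

\emph{Step 2: a test function.} For each positive definite $G$, measuring lengths by $G$ gives a surjection $\mathcal L\to\mathcal S_{n+1}$, jointly continuous in the lattice and in $G$. By compactness we can therefore fix $\rho$ and finitely many nonzero smooth compactly supported functions $\mathcal L\to[0,1]$ so that, for each $z$ and $Q$, one of them, $F$, has the following property. Every lattice in the support of $F$ has shape in $\Omega$ when measured by any $G_y$ with $y\in\mathcal B$. Put
\[ \Psi(\theta)=F(g_tU(\theta)\Lambda^0). \]
This function is periodic modulo $M^2\Z^n$. By \eqref{KW} and \eqref{ti}, its mean is at least $2c_0$ for large $A$, where $c_0>0$ is a constant. It suffices to find $\gg Q$ primitive $y\in\mathcal B$ with $y\equiv e_1\pmod{M'}$ and $\Psi(\phi(y))>0$.

\emph{Step 3: equidistribution.} Fix a multiple $W$ of $M'$. We claim that, for large $A$, the average of $\Psi(\phi(y))$ over the points of $E\cap\mathcal B$ in any class modulo $W$ is at least $c_0$.

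By \eqref{ti}, the derivatives of $\Psi$ of order $j$ are $\ll_j A^{C\delta j}$ for some $C=C(n)$. So the frequencies of size greater than $A^{2C\delta}$ contribute $o(1)$ to its Fourier series. If the claim fails, there is thus a nonzero $m\in\Z^n$ with $|m|\le A^{2C\delta}$ for which the average of $\exp(2\pi i\,m\cdot\phi(y)/M^2)$ has modulus at least $A^{-O(\delta)}$.

Let $v$ be one of $e_1$, $e_2$, $e_1+e_2$. Our set of $y$ is a disjoint union of $O(N_1+N_2)$ progressions with difference $Wv$, each of length $O(N_1+N_2)$. One of these has length $J=A^{1/2+O(\delta)}$ and carries an exponential sum of modulus at least $JA^{-O(\delta)}$. The phase is a quadratic polynomial with leading coefficient $\alpha=(W/M)^2\,m\cdot\phi(v)$. If $\alpha$ is within $q^{-2}$ of a reduced fraction with denominator $q$, Weyl's inequality \cite[Lemma 2.4]{Vau} bounds this sum by $J^{1+o(1)}(q^{-1}+J^{-1}+qJ^{-2})^{1/2}$. Hence
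\[ q^{-1}+J^{-1}+qJ^{-2}\ge A^{-C_1\delta} \]
for some $C_1=C_1(n)$. By Dirichlet's theorem we may choose $q\le J^2A^{-2C_1\delta}$ with $q\alpha$ within $J^{-2}A^{2C_1\delta}$ of an integer. For small $\delta$, the inequality forces $q\le2A^{C_1\delta}$.

The values of a quadratic form at the three vectors $v$ determine its coefficients integrally. Multiplying the three denominators and $(W/M)^2$, we obtain a positive integer $q\le A^{O(\delta)}$ such that each coefficient of $q\,m\cdot\phi$ is within $A^{-1+O(\delta)}$ of an integer. Let $\xi=q\sum m_i\xi_i$, so $0<|\xi|\le A^{-1+O(\delta)}$. An endomorphism $\nu$ of $E_\R$ with matrix $(\nu_{ij})$ satisfies
\[ y\wedge\nu y=\big(\nu_{21}y_1^2+(\nu_{22}-\nu_{11})y_1y_2-\nu_{12}y_2^2\big)\,e_1\wedge e_2. \]
So we can change the lift $q\sum m_i\psi_i$ by an element of $\End E$ to get a lift $\psi$ of $\xi$ for which the matrix of $\psi-\xi^\perp$ is within $A^{-1+O(\delta)}$ of a scalar $c$. By (b) and the bound $\|\xi^\perp\|\ll|\xi|$, we get $\|\psi-c\|\le A^{-1+O(\delta)}$. For small $\delta$ this contradicts (c), proving the claim.

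\emph{Step 4: primitivity.} Take $W=M'\cdot p_0!$. Sum the claim over the classes modulo $W$ that reduce to $e_1$ modulo $M'$ and are divisible by no prime up to $p_0$. For large $A$, the resulting sum of $\Psi(\phi(y))$ is at least $c_0\rho^2Q/(2M'^2)$. The $y\in\mathcal B$ divisible by a prime larger than $p_0$ number at most $\sum_{p>p_0}4Q/p^2\le4Q/p_0$. Since $\Psi\le1$, a large fixed $p_0$ finishes the proof.
\end{proof}

The next three lemmas will supply good points. The first is Ekedahl's sieve, in the form for unequal boxes due to Poonen.

\begin{lemma}\label{sieve}
Let $\mathcal U\subset\mathbb A^m_\Z$ be an open subscheme with a $\Z$-point, whose complement has codimension at least $2$ in $\mathbb A^m_\Q$. Let $\mathcal R\subset\R_{>0}^m$ be a compact box with nonempty interior. If all of $P_1,\dots,P_m$ are large, there are $\gg P_1\cdots P_m$ points $x\in\mathcal U(\Z)$ with $(x_i/P_i)_i\in\mathcal R$.
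\end{lemma}

\begin{proof}
Choose two integral polynomials that vanish on the complement and are coprime over $\Q$. By \cite[Lemma 5.1]{Poo}, the points at which their values share a prime factor larger than $p_0$ have upper density tending to $0$ as $p_0\to\infty$. The density here is taken over boxes whose sides go to infinity at arbitrary rates. The Chinese remainder theorem handles the other primes. The local densities are positive and equal to $1-O(p^{-2})$, so their product is positive.
\end{proof}

Let $\mathcal W$ be the $\Z$-scheme of pairs $(\Pi,[w])$, where $\Pi$ is a point of the Grassmannian of planes in $\Z^4$ and $[w]$ is a line in $\Sym^2\Pi$. Factoring $w$ identifies $\mathcal W_\Q$ with $\Hilb^2(\PP^3)$. Fix a Riemannian metric on $\mathcal W(\R)$. By the formula for the canonical class of a projective bundle, the anticanonical height on $\mathcal W$ is $\asymp|w|^3\covol\Pi$, where $w$ is taken primitive in $\Sym^2\Z^4$.

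On $\PP^n$ we use the standard metric. At a primitive vector $x$, the tangent lattice is $\Z^{n+1}/\Z x$ with norm $|x\wedge v|/|x|^2$, and it has covolume $|x|^{-n-1}$. To treat both spaces at once, put $w=x$ on $\PP^n$. On either space, an integral tangent vector $\xi$ determines an integral derivative $\dot w$ modulo $\Z w$. Its \emph{phase} is
\[ \vartheta(\xi)=\langle\dot w,w\rangle/|w|^2\in\R/\Z. \]

We use the following standard fact. If a symmetric convex body $\mathcal K\subset\R^m$ contains $m$ independent points of a lattice $\Lambda$, then
\begin{equation}\label{body}
\#(\mathcal K\cap\Lambda)\ll_m\operatorname{vol}\mathcal K/\covol\Lambda.
\end{equation}
Indeed, $m\mathcal K$ contains a fundamental domain, whose translates by $\mathcal K\cap\Lambda$ lie in $(m+1)\mathcal K$.

\begin{lemma}\label{shortP}
Let $P\ge1$, $0<\epsilon\le1$ and $\vartheta_0\in\R$. There are $\ll\epsilon^{n+1}P^{2n+2}$ points $x\in\PP^n(\Q)$ with $|x|\le P$ that have a nonzero integral tangent vector of length at most $\epsilon$ and phase within $\epsilon$ of $\vartheta_0$. Without the condition on the phase, there are $\ll\epsilon^nP^{2n+2}$.
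\end{lemma}

\begin{proof}
Such a tangent vector is represented by some $v\in\Z^{n+1}$ with $x\wedge v\ne0$ and $|v-\vartheta_0x|\le2\epsilon P$. The $n+1$ pairs $(x_j,v_j)$ span $\R^2$ and lie in the region $|s|\le P$, $|t-\vartheta_0s|\le2\epsilon P$. By \eqref{body}, there are $\ll\epsilon P^2$ choices for each pair. For the last assertion, sum over $O(1/\epsilon)$ values of $\vartheta_0$.
\end{proof}

\begin{lemma}\label{shortW}
Let $P,R\ge2$, $0<\epsilon\le1$ and $\vartheta_0\in\R$. Consider $(l_1,l_2,a,b,c)\in\Z^4\times\Z^4\times\Z^3$ such that $l_1\wedge l_2$ and $(a,b,c)$ are primitive, and $(l_1/P,l_2/P,a/R,b/R,c/R)$ lies in a fixed compact set on which $l_1\wedge l_2\ne0$ and $b^2<4ac$. Each such tuple gives the point of $\mathcal W(\Z)$ with
\[ \Pi=\Z l_1+\Z l_2,\qquad w=al_1^2+bl_1l_2+cl_2^2. \]
For $\ll R^{O(1)}\epsilon^7P^{16}$ tuples, this point has a nonzero integral tangent vector of length at most $\epsilon$ and phase within $\epsilon$ of $\vartheta_0$. Without the condition on the phase, the bound is $R^{O(1)}\epsilon^6P^{16}$.
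\end{lemma}

\begin{proof}
We may fix $(a,b,c)$. Let $\Delta=b^2-4ac$, let $\omega$ be a root of $\omega^2+b\omega+ac$, and put $x=al_1-\omega l_2\in\Z[\omega]^4$. Then $x$ determines $(l_1,l_2)$, and $w=x\bar x/a$. The real tangent space of $\mathcal W$ is identified with the tangent space of $\PP^3(\mathbb C)$ at $x$, and by compactness the two norms are comparable.

The map from tuples to $\mathcal W$ is smooth over $\Z$, so an integral tangent vector $\xi$ comes from an integral variation of $(l_1,l_2,a,b,c)$. We have $(2\omega+b)\dot\omega\in\Z[\omega]$ and $(2\omega+b)^2=\Delta$, so $v=\Delta\dot x$ lies in $\Z[\omega]^4$. If $0<|\xi|\le\epsilon$, then $x\wedge v\ne0$ and $|v-\theta x|\ll|\Delta|\epsilon|x|$ for some $\theta\in\mathbb C$. Differentiating $w=x\bar x/a$ gives
\[ \vartheta(\xi)\equiv(\theta+\bar\theta)/\Delta-\dot a/a+O(\epsilon)\pmod 1. \]
So $\theta+\bar\theta$ is within $O(R^2\epsilon)$ of $\Delta\vartheta_0+a^{-1}\Z$. This remains true if we subtract a $\Z[\omega]$-multiple of $x$ from $v$, so we may assume $|\theta|\ll R$. The possible $\theta$ are then covered by $\ll R^{O(1)}/\epsilon$ discs of radius $\epsilon$.

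For the disc with center $\theta_0$, the four pairs $(x_j,v_j)$ and their multiples by $\omega$ lie in a region
\[ |s|\ll R^{O(1)}P,\qquad|t-\theta_0s|\ll R^{O(1)}\epsilon P \]
of $\mathbb C^2$, and they span $\mathbb C^2$ over $\R$. By \eqref{body} for the lattice $\Z[\omega]^2$, each pair has $\ll R^{O(1)}\epsilon^2P^4$ possible values. Taking the fourth power and summing over the discs gives the first bound. The second follows as in Lemma \ref{shortP}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilb}]
Fix a small $\eta>0$ and two small boxes $\mathcal R_1,\mathcal R_2\subset\R_{>0}^{n+1}$ with disjoint images in $\PP^n(\R)$. Let $P_1\le P_2\le P_1^{1+\eta}$ be large. By Lemma \ref{sieve}, there are $\gg(P_1P_2)^{n+1}$ pairs with $x_i\in P_i\mathcal R_i$ and $x_1\wedge x_2$ primitive. These are integral points of the complement of the diagonal, whose map to $\Hilb^2(\PP^n)$ is \'etale. By Lemma \ref{etale}, their images have height $H\asymp(P_1P_2)^{n+1}$.

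By Lemma \ref{shortP}, for almost all of these pairs neither $T_{x_i}$ has a nonzero vector shorter than $P_i^{-(n+1)/n-\eta}$. Minkowski's second theorem then shows that all successive minima of the tangent lattice at the image point are $H^{-1/(2n)+O(\eta)}$. Since $\mu_{\min}$ is at least minus the logarithm of the last minimum, the freeness is at least $1-O(\eta)$. Finally, take $(P_1P_2)^{n+1}$ to be a small constant times $B$, and sum over the $\gg\log B$ admissible powers of two $P_1$.
\end{proof}

We turn to the fourfold.

\begin{defi}\label{X4}
Put $(a_0,a_1,a_2,a_3)=(0,1,2,4)$ and
\[ \mathbf b(x,y)=\Big(\sum_{i=0}^3x_iy_i,\ \sum_{i=0}^3a_ix_iy_i\Big). \]
Let $Y\subset\PP^3\times\PP^3$ be defined by $\mathbf b(x,y)=0$, let $\Gamma$ be its intersection with the diagonal, and let $X$ be the quotient of $Bl_\Gamma Y$ by the involution exchanging $x$ and $y$. Let $S$ be the image of $(Bl_\Gamma Y)(\Q)$.
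\end{defi}

We check in Lemma \ref{fano4} that $X$ is a smooth Fano fourfold of Picard rank $2$. Let $\mathcal Z\subset\PP^3_\Z$ be the open subscheme where $\mathbf b(x,x)\ne0$ and $\mathbf b(x,\cdot)$ is surjective, and let $\mathcal E$ be the kernel of $\mathbf b(x,\cdot)$. Then $\mathcal Y_\Q$ is open in $Y\setminus\Gamma$, so it is \'etale over $X$.

The scheme $\mathcal Z$ contains the integral point $(1,1,1,1)$, and its complement in $\PP^3_\Q$ consists of a curve and four points. Fix a small box $\mathcal R$ around $(1,1,1,1)$, and let $K$ be its image in $\mathcal Z(\R)$. By Lemma \ref{sieve}, $\gg P^4$ primitive vectors $x\in P\mathcal R$ give points of $\mathcal Z(\Z)$. For these, $A=|x|^{4/3}$ and $\covol E\asymp P^2$.

\begin{lemma}\label{good4}
If $\gamma$ is small enough and $0<\delta\le\gamma$, then all but $o(P^4)$ of these points are $(\gamma,\delta)$-good.
\end{lemma}

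\begin{proof}
By Lemma \ref{shortP}, condition (a) fails for $O(P^{4-4\delta})$ points.

If (b) fails, there is a nonzero $y\in E$ with $|y|\le P^{1-\delta/2}$. The vector $(x_iy_i)_i$ is nonzero, has size $O(P^{2-\delta/2})$, and lies in a fixed lattice of rank two. If it has no zero entry, the divisor bound leaves $P^{4-\delta+o(1)}$ choices for $x$. Otherwise it has exactly one zero entry and lies on one of four lines, which leaves $P^{3+o(1)}$ choices.

Now suppose that (a) and (b) hold, and that $\xi,\psi,c$ violate (c). Put $\epsilon=A^{-1+\gamma}=P^{-4/3+O(\gamma)}$. Represent $\xi$ by $v\in\Z^4$, and let $p=x\wedge v\ne0$, so $|p|\le P^{2/3+O(\gamma)}$. Put
\[ \pi_1=p_{01}p_{23},\qquad\pi_2=p_{02}p_{13},\qquad\pi_3=p_{03}p_{12}=\pi_2-\pi_1. \]
We will show that $p$ is confined to a sparse set.

Define $\alpha,\beta:E\to\Z^2$ by $\alpha y=\mathbf b(v,y)$ and $\beta y=\mathbf b(v,\psi y)$. View them as integral $2\times2$ matrices using a reduced basis of $E$, whose vectors have length $P^{1+O(\gamma)}$ by (b). That $\psi$ is a lift means $\mathbf b(x,\psi y)=-\alpha y$. Write $v=\theta x+v'$ with $|v'|\le\epsilon|x|$. Then
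\[ \alpha y=\mathbf b(v',y),\qquad\beta y=(c-\theta)\alpha y+\mathbf b(v',(\psi-c)y). \]
Hence $|\alpha|\le P^{2/3+O(\gamma)}$ and $|\beta-(c-\theta)\alpha|\le P^{-2/3+O(\gamma)}$. Regarding the two matrices as vectors in $\Z^4$, we get
\begin{equation}\label{wedge}
|\alpha\wedge\beta|\le P^{O(\gamma)}.
\end{equation}

Split $\Z^4=E\oplus\Z^2$ so that $\mathbf b(x,\cdot)$ is the second projection. Then $\mathbf b(v,\cdot)=(\alpha,\mu)$ and $\psi=(\nu,-\alpha)$ for some integral matrices $\mu,\nu$, and so $\beta=\alpha\nu-\mu\alpha$. With $D=\det\alpha$ and $\tau=\tr\nu-\tr\mu$, this gives
\begin{equation}\label{pencil}
\det(s\alpha+t\beta)=Ds^2+D\tau st+(\det\beta)t^2.
\end{equation}
Up to sign, $D$ is also the determinant of $(\mathbf b(x,\cdot),\mathbf b(v,\cdot)):\Z^4\to\Z^4$. Expanding that determinant, we find
\begin{equation}\label{D}
\pm D=8\pi_1-4\pi_2+2\pi_3=6\pi_1-2\pi_2.
\end{equation}

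We claim that
\begin{equation}\label{factor}
D=D_1D_2D_3,\quad\text{with }|D_1|\le P^{O(\gamma)},\ D_2\mid\pi_1,\ \text{and $D_3\ge1$ squarefull}.
\end{equation}
If $D=0$, take $D_1=0$ and $D_2=D_3=1$. So assume $D\ne0$.

Suppose first that $\alpha\wedge\beta\ne0$. By \eqref{wedge}, the lattice $\Z\alpha+\Z\beta\subset\Z^4$ has a basis of size at most $P^{O(\gamma)}$. The form \eqref{pencil} is therefore equivalent to one with coefficients at most $P^{O(\gamma)}$. Its discriminant is divisible by $D$. If the discriminant is nonzero, then $|D|\le P^{O(\gamma)}$. If it is zero, the form is an integer of size at most $P^{O(\gamma)}$ times the square of an integral linear form, and $D$ is one of its values. Either way \eqref{factor} holds.

Suppose next that $\alpha\wedge\beta=0$. Then $2\beta=\tau\alpha$ by \eqref{pencil}. It suffices to show that a prime $\ell\ge5$ dividing $D$ exactly once divides $\pi_1$. Work modulo $\ell$, where $\alpha$ has rank one. Since $\ell\mid D$, there are row vectors $\chi_1,\chi_2$, not both zero, with
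\[ \chi_1\mathbf b(x,\cdot)+\chi_2\mathbf b(v,\cdot)=0. \]
Here $\chi_2\ne0$, because $\mathbf b(x,\cdot)$ is surjective. Evaluating on $E$ gives $\chi_2\alpha=0$, and evaluating on $\psi E$ then gives $\chi_1\alpha=\chi_2\beta=0$. So $\chi_1=s\chi_2$ for some $s$, and $\chi_2\mathbf b(v+sx,\cdot)=0$. The $a_i$ are distinct modulo $\ell$, so $v+sx$ has at most one nonzero coordinate. Since $p=x\wedge(v+sx)$, one of $p_{01},p_{23}$ vanishes modulo $\ell$. This proves \eqref{factor}.

We now count the possible $p$. Suppose that all its coordinates are nonzero. There are at most $P^{4/3+O(\gamma)}$ choices for $\pi_1$, then $P^{O(\gamma)}$ for $D_1$ and $D_2$, and $P^{2/3+O(\gamma)}$ for the squarefull number $D_3\le P^{4/3+O(\gamma)}$. By \eqref{D} these leave at most two choices for $(\pi_2,\pi_3)$. The divisor bound then gives at most $P^{2+O(\gamma)}$ vectors $p$. If instead a coordinate of $p$ vanishes, the complementary coordinate has at most $P^{2/3+O(\gamma)}$ values, and the Pl\"ucker relation leaves $P^{4/3+O(\gamma)}$ choices for the other four. So the same bound holds.

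Each $p$ determines a primitive lattice $\Pi\subset\Z^4$ of rank two containing $x$. By (a), $\covol\Pi\ge A^{-1-\delta}|x|^2\ge P^{2/3-O(\gamma)}$. Hence $\Pi$ contains $\ll1+P^2/\covol\Pi\ll P^{4/3+O(\gamma)}$ primitive vectors of size $O(P)$. In total we have counted at most $P^{10/3+O(\gamma)}$ points $x$, which is $o(P^4)$ for small $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Choose $\gamma$ as in Lemma \ref{good4}, and then $\delta$ as in Lemma \ref{fiber} with $n=3$. Put $Q=cB/P^4$ for a small constant $c>0$. Since $A\asymp P^{4/3}$, the hypothesis on $Q$ in Lemma \ref{fiber} holds for large $B$ whenever
\[ P^{(16-7\kappa)/3}\le B\le P^{(16-5\kappa)/3}. \]
There are $\gg\log B$ powers of two $P$ in this range, and the boxes $P\mathcal R$ are disjoint. Each contains $\gg P^4$ good points. Over each good point lie $\gg Q$ points of $Y$ whose images have height at most $B$ and shape in $\Omega$. The map to $X$ is two-to-one, so the theorem follows.
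\end{proof}

Next we construct the varieties of Theorem \ref{logs}.

\begin{defi}\label{Xk}
Let $V=\Hilb^3(\PP^3)$, and let $L$ be the pullback of $\mathcal O(1)$ under the map sending $\{x_1,x_2,x_3\}$ to the line spanned by $x_1x_2x_3\in\Sym^3\Q^4$. On $V^{2k}$, write $L_j$ and $K_j$ for the pullbacks of $L$ and $K_V$ from the $j$th factor. Let $X$ be the bundle of lines in
\[ \mathcal O(-L_1-\dots-L_k)\oplus\mathcal O(-L_{k+1}-\dots-L_{2k}). \]
\end{defi}

By Lemma \ref{fanok} below, $X$ is a smooth Fano variety, and the $L_j$, the $K_j$ and $K_X$ form a basis of $(\Pic X)_\Q$.

\begin{proof}[Proof of Theorem \ref{logs}]
\emph{The cover.} Let $\mathcal Z_1\subset\PP^3_\Z\times\mathcal W$ be the open subscheme where $x\notin\Pi$. Taking the disjoint union of the point and the length two subscheme defines an \'etale map $\mathcal Z_{1,\Q}\to V$ of degree $3$. Put $\mathcal Z=\mathcal Z_1^{2k}$, with the product metric, and $n=18k$. A point of $\mathcal Z(\Z)$ has $4k$ coordinates, alternately in $\PP^3$ and $\mathcal W$, with primitive vectors $w_1,\dots,w_{4k}$. Let $\mathcal E$ be spanned by
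\[ w'=w_1\otimes\dots\otimes w_{2k}\qquad\text{and}\qquad w''=w_{2k+1}\otimes\dots\otimes w_{4k} \]
in the orthogonal sum of the two tensor spaces. Over $\Q$ it is the pullback of the bundle in Definition \ref{Xk}. We thus have an \'etale map $f:\mathcal Y_\Q\to X$ of degree $3^{2k}$, and $S=f(\mathcal Y(\Q))$ is thin.

\emph{The cone.} Choose $\gamma$ small in terms of $k$, then $\delta\le\gamma$ as in Lemma \ref{fiber}, and then $\eta>0$ small in terms of $k$ and $\delta$. For $u\in(\Pic X)^\vee_\R$, define positive numbers $T_j,R_j,A_0,Q$ by
\begin{gather*}
e^{\langle L_j,u\rangle}=T_j^3R_j,\qquad e^{\langle-K_j,u\rangle}=T_j^{12}R_j^3,\\
A_0^n=\prod_jT_j^{12}R_j^3,\qquad e^{\langle-K_X,u\rangle}=QA_0^n.
\end{gather*}
The logarithms of the $T_j$, the $R_j$ and $Q$ are linear coordinates on $(\Pic X)^\vee_\R$. Write $T=T_1$. Let $\mathcal C$ be the nonempty open cone defined by $T>1$ and
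\[ T^{1-\eta}<T_j<T^{1+\eta},\qquad T^{\eta/2}<R_j<T^\eta,\qquad A_0^{1-5\kappa/3}<Q<A_0^{1-4\kappa/3}. \]
On this cone $\log T\asymp|u|$ and $A_0=T^{4/3+O(\eta)}$.

\emph{The base points.} Fix $u\in\mathcal C$ of large norm. For each $j$, choose $P_j$ so that $P_j/T_j$ is a power of two in $[1,T^\eta]$, and put $P_j'=T_j^3/P_j^2$. There are $\gg|u|^{2k}$ ways to choose all these scales, and each $P_j$ and $P_j'$ is $T^{1+O(\eta)}$.

Fix a small box in $\R_{>0}^{15}$, with coordinates $(x,l_1,l_2,a,b,c)$, on which $x\wedge l_1\wedge l_2\ne0$ and $b^2<4ac$. Dilate it by $P_j'$ in $x$, by $P_j$ in $l_1,l_2$, and by $R_j$ in $a,b,c$. By Lemma \ref{sieve}, the dilated box contains $\asymp P_j'^4P_j^8R_j^3=T_j^{12}R_j^3$ integral tuples with $x\wedge l_1\wedge l_2$ and $(a,b,c)$ primitive. As in Lemma \ref{shortW}, they define points of $\mathcal Z_1(\Z)$, lying in a fixed compact subset of $\mathcal Z_1(\R)$. Each point arises $O(1)$ times, since both minima of $\Pi$ are $\asymp P_j$. The image in $V$ has $L$-height $\asymp|x||w|\asymp T_j^3R_j$. By Lemma \ref{etale}, it has anticanonical height $\asymp|x|^4|w|^3\covol\Pi\asymp T_j^{12}R_j^3$.

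Taking the product over $j$, each choice of scales gives a family of $\asymp A_0^n$ points $z\in\mathcal Z(\Z)$ with $A(z)\asymp A_0$. Different choices give disjoint families, as one sees from the sizes of the vectors $x$.

\emph{Almost all of them are good.} By Lemmas \ref{shortP} and \ref{shortW}, condition (a) fails for a proportion at most $T^{-4\delta+O(\eta)}=o(1)$ of each family. Condition (b) always holds, since $w'$ and $w''$ are orthogonal and $|w'|/|w''|=T^{O(\eta)}$.

Suppose that $z$ satisfies (a), and that $\xi=(\xi_1,\dots,\xi_{4k})$, $\psi$ and $c$ violate (c). Let $\epsilon=T^{-4/3+O(\gamma)}$ be an upper bound for $2A^{-1+\gamma}$ on the family. By the product rule,
\[ \frac{\langle\psi w',w'\rangle}{|w'|^2}\equiv\sum_{i\le2k}\vartheta(\xi_i),\qquad\frac{\langle\psi w'',w''\rangle}{|w''|^2}\equiv\sum_{i>2k}\vartheta(\xi_i)\pmod1. \]
Both left sides are within $\epsilon/2$ of $c$, so the two sums agree to within $\epsilon$. Choose $i$ with $\xi_i\ne0$. Fix all the other coordinates of $z$ and all the other components of $\xi$. By (a), there are at most $T^{O(\gamma)}$ choices for those components. They determine $\vartheta(\xi_i)$ to within $\epsilon$. By Lemma \ref{shortP} or Lemma \ref{shortW}, the $i$th coordinate of $z$ is then confined to a proportion
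\[ \epsilon^4T^{4+O(\eta)}\qquad\text{or}\qquad\epsilon^7T^{8+O(\eta)} \]
of its box. Both are $T^{-4/3+O(\gamma)}$. So such $z$ make up a proportion at most $T^{-4/3+O(\gamma)}=o(1)$ of the family.

\emph{Conclusion.} Lemma \ref{fiber} gives $\gg Q$ points over each good $z$ whose images have shape in $\Omega$ and height $\asymp QA_0^n$. Their multiheights are $u+O(1)$. Since $f$ has bounded fibers, we obtain $\gg|u|^{2k}A_0^nQ$ points of $S$, which is (1).

Consider the preimage of a proper closed subset of $X$. The fibers of $\mathcal Y\to\mathcal Z$ that it contains lie over a proper closed subset of $\mathcal Z_\Q$. This accounts for a proportion $o(1)$ of each family, because all sides of our boxes tend to infinity. The preimage meets every other fiber in $O(1)$ points. So (1) survives the removal of any proper closed subset. The logarithmic height attached to an effective divisor is bounded below away from its support, so each effective divisor is nonnegative on $\mathcal C$. Thus $\mathcal C$ lies in the dual of the effective cone.

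For (2), fix a large constant $C$. The slice $\langle-K_X,u\rangle=\log B-C$ of $\mathcal C$ contains $\gg(\log B)^{r-1}$ points $u$ whose boxes $u+\mathcal D$ are disjoint, and they have $|u|\asymp\log B$. Sum (1) over these points.
\end{proof}

It remains to verify the geometric assertions.

\begin{lemma}\label{fano4}
The variety $X$ of Definition \ref{X4} is a smooth Fano fourfold of Picard rank $2$.
\end{lemma}

\begin{proof}
If the two equations of $Y$ had dependent differentials at $(x,y)\in Y$, then $x$ and $y$ would both lie in the kernel of $\operatorname{diag}(s+ta_i)$ for some $(s,t)\ne0$. They would then be the same coordinate point, contradicting $\sum x_iy_i=0$. So $Y$ is a smooth fourfold with $-K_Y=\mathcal O(2,2)$. By the Lefschetz theorem it is geometrically connected, and its Picard group is that of $\PP^3\times\PP^3$.

The fixed locus $\Gamma$ is a smooth intersection of two quadrics in $\PP^3$, so it is a geometrically connected curve. The involution acts by $-1$ on its normal bundle. Hence the fixed locus on $Bl_\Gamma Y$ is the exceptional divisor $\Sigma$, the quotient $X$ is smooth, and the quotient map has ramification divisor $\Sigma$. The invariant classes are spanned by $\mathcal O(1,1)$ and $\Sigma$, so $X$ has Picard rank $2$.

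Since $\Gamma$ has codimension $3$, the pullback of $-K_X$ is
\[ \mathcal O(2,2)-2\Sigma+\Sigma=\mathcal O(1,1)+\big(\mathcal O(1,1)-\Sigma\big). \]
The coordinates of $x\wedge y$ generate the ideal of $\Gamma$, so they embed $Bl_\Gamma Y$ in $\PP^3\times\PP^3\times\PP^5$, and this class is the restriction of $\mathcal O(1,1,1)$. It is ample, and therefore so is $-K_X$.
\end{proof}

\begin{lemma}\label{fanok}
The variety $X$ of Definition \ref{Xk} is a smooth Fano variety of dimension $18k+1$, and the $L_j$, the $K_j$ and $K_X$ form a basis of $(\Pic X)_\Q$.
\end{lemma}

\begin{proof}
The Hilbert scheme $V$ is smooth and geometrically irreducible of dimension $9$ \cite[Chapter 7]{FGA}. The subschemes supported at a single point form a locus of dimension $7$, which does not affect divisor classes. Its complement is the quotient by the symmetric group of the variety $\widetilde V$ obtained from $(\PP^3)^3$ by deleting the small diagonal and blowing up the three other diagonals, which are then disjoint. The ramification divisor of the quotient map is the total exceptional divisor $\Sigma$.

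The invariant classes on $\widetilde V$ are spanned by $\mathcal O(1,1,1)$ and $\Sigma$. The classes $L$ and $-K_V$ pull back to $\mathcal O(1,1,1)$ and $\mathcal O(4,4,4)-\Sigma$, so they form a basis of $(\Pic V)_\Q$. This gives the stated basis of $(\Pic X)_\Q$.

Consider the rank three bundle on $V$ whose fiber at a subscheme $\zeta$ is $H^0(\zeta,\mathcal O(3))$. On $\widetilde V$, evaluation at the three points has a determinant vanishing simply along $\Sigma$ and nowhere else. So the determinant of this bundle pulls back to $\mathcal O(3,3,3)-\Sigma$, and it equals $-K_V-L$ in $(\Pic V)_\Q$. It is very ample, being the Pl\"ucker class for the standard embedding of $V$ in a Grassmannian by cubic forms.

Finally,
\[ -K_X=\mathcal O_X(2)+\sum_{j=1}^{2k}(-K_j-L_j). \]
The first term is globally generated and relatively ample over $V^{2k}$, and the second is the pullback of an ample class. So $-K_X$ is ample.
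\end{proof}

\end{document}
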